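# An Exactly Solvable Distribution on Warp Maps for Elastic Alignment of Open and Closed Curves

Claude

*Autonomous unpublished manuscript*

## Abstract

Elastic alignment matches two curves by minimizing an energy over warp maps. Assessing the uncertainty of the match calls for a distribution on warp maps that is tied to this energy. We construct one by conditioning a Poisson process on the product of the two curves to be increasing, and interpolating its points. Its draws are homeomorphisms, it does not depend on parametrization, and it splits exactly at landmarks. Two consistency conditions force the Poisson form. For both open and closed curves we then prove the following. (1) For arbitrary absolutely continuous curves, the large deviation exponent of the distribution is the elastic energy, and its normalizing constant recovers the elastic distance. (2) For polygonal curves it can be sampled exactly in polynomial time. (3) For smooth regular curves it satisfies a Bernstein–von Mises theorem: when two noisy curves share an unknown shape, its credible bands for the warp map have asymptotically exact frequentist coverage.

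## 1 Introduction

Curves that trace similar shapes at different speeds must be brought into correspondence before they can be compared or averaged. Write $D=[0,1]$ for open curves and $D=\mathbb S=\mathbb R/\mathbb Z$ for closed ones. The warp maps form the group $W$ of orientation-preserving homeomorphisms of $D$ that are absolutely continuous together with their inverses.

In the elastic framework (Srivastava et al., 2011), an absolutely continuous curve $g_i:D\to\mathbb R^d$ is represented by its square-root velocity function (SRVF) $q_i=\dot g_i/|\dot g_i|^{1/2}$. Its length is $L_i=\|q_i\|^2$, and warping acts by the isometry $q*\gamma=(q\circ\gamma)\sqrt{\dot\gamma}$. The squared elastic distance is

$$\inf_{\gamma\in W}\|q_1-q_2*\gamma\|^2=L_1+L_2-2S,\qquad S=\sup_{\gamma\in W}\langle q_1,q_2*\gamma\rangle. \tag{1}$$

Here $\langle\cdot,\cdot\rangle$ is the $\mathbb L^2$ inner product; the Euclidean one is written with a dot. The variational approach searches for a maximizer in (1). The Bayesian approach treats $\exp(-\frac\beta2\|q_1-q_2*\gamma\|^2)$ as a likelihood with precision $\beta$ and combines it with a prior on $W$.

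### 1.1 Motivation and related work

Bharath and Kurtek (2020) set out to find a distribution on warp maps that quantifies uncertainty about the optimal alignment of open and closed curves, with or without landmarks. A full answer should meet the following requirements.

(i) Draws are homeomorphisms. Their law does not depend on the parametrizations, the order of the curves, or the point at which a closed curve is cut.

(ii) Landmarks split the problem into independent problems of the same kind.

(iii) Warp maps are weighted according to their elastic energy.

(iv) Sampling comes with a guarantee.

(v) The spread of the distribution is a valid measure of statistical error.

Cheng, Dryden and Huang (2016) put a Dirichlet prior on the increments over a fixed grid. Bharath and Kurtek showed that it degenerates as the grid is refined, and replaced it by a Dirichlet process, which meets (ii). The paths of that process increase only by jumps, so $q*\gamma=0$ almost everywhere and the likelihood is usable only after discretization. Lu, Herbei and Kurtek (2017) use Gaussian process priors and Markov chain sampling. Le Méhauté, Coeurjolly and Descary (2026) compute the moments of several simulation schemes. Lahiri, Robinson and Klassen (2015) and Bruveris (2016) study the optimum itself. Posterior consistency has been studied for random shifts (Bontemps and Gadat, 2012), but we know of no result on (v) for elastic alignment.

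The closest mathematical work comes from the theory of records. Deuschel and Zeitouni (1995) conditioned $k$ independent points with density $f$ on the square to be increasing. For smooth $f$ bounded away from zero, they proved concentration near the maximizers of $\int\sqrt{f(t,\gamma(t))\dot\gamma(t)}\,dt$. Our starting point is that (1) has this form. For smooth positive weights on the square, the concentration in Theorem 2 is a Poissonized version of their theorem. The weights arising from (1), however, can be merely measurable and can vanish on large sets.

Three further ideas are borrowed. Green and Mardia (2006) use Poisson processes to match unordered point sets. Summing over alignments and sampling by traceback is standard for discrete sequences (Durbin et al., 1998). Series of the kind that give our normalizing constant define signature kernels (Király and Oberhauser, 2019; Salvi et al., 2021).

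### 1.2 Contributions

We construct a distribution that meets (i)–(v). Requirements (i) and (ii) hold exactly (Proposition 1), and two consistency conditions determine the construction up to a function of two tangent directions (Theorem 1).

Requirement (iii) holds at the exponential scale for all absolutely continuous curves (Theorem 2). As a by-product, the elastic distance between real-valued functions is a scaling limit of a signature kernel (Corollary 1). Requirement (iv) holds for polygons, for which we give an exact polynomial-time sampler (Theorem 3).

For smooth regular curves, the fluctuations around a nondegenerate optimum are Gaussian (Theorem 4). Requirement (v) then holds for the Gaussian SRVF model with an unknown common shape (Theorem 5).

Section 2 gives the construction and Section 3 its properties. Section 4 treats sampling, Section 5 uncertainty, and Section 6 the limitations. All proofs are in the Supplementary Material that follows.

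## 2 Construction using random knots

Assume $q_i\ne0$ almost everywhere, which can be arranged by passing to constant speed. A *chain* is a finite subset of $D\times D$ lying on the graph of a warp map. Its points are called *knots*.

Let $\mu$ be a finite measure with a density on $D\times D$. Let $M_\mu$ be the measure on chains whose $k$-point part is $\mu^{\otimes k}/k!$, restricted to chains; the empty chain has mass one. Write $Z(\mu)$ for its total mass. Then $M_\mu/Z(\mu)$ is the law of a Poisson process with intensity $\mu$, conditioned to be a chain. We call this the *Poisson chain*.

For $\beta>0$ take

$$\mu_\beta(ds,dt)=\frac{\beta^2}{4}\,w(s,t)^2\,ds\,dt,\qquad w(s,t)=\big(q_1(s)\cdot q_2(t)\big)_+ . \tag{2}$$

Write $P_\beta$ for the law of the Poisson chain and $Z_\beta=Z(\mu_\beta)$. The random warp map $\gamma\in W$ joins consecutive knots linearly with respect to arc length on both curves. For open curves it also passes through $(0,0)$ and $(1,1)$. For closed curves and an empty chain, it is a uniform random rotation in normalized arc length.

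For open curves of unit length and unit speed, $w$ is the positive part of the cosine of the angle between the tangents, and

$$Z_\beta=\sum_{k\ge0}\frac{(\beta/2)^{2k}}{k!^2}\;E\prod_{l=1}^k w(U_{l:k},V_{l:k})^2, \tag{3}$$

where $U_{l:k}$ and $V_{l:k}$ are the order statistics of two independent uniform samples. Thus $P_\beta$ combines Dirichlet increments, as in Cheng et al., with a random partition, as in Bharath and Kurtek. The data enter only through one squared cosine at each knot.

## 3 Properties of the proposed distribution

### 3.1 Invariance, landmarks and uniqueness

**Proposition 1.** *The following hold for every $\beta>0$.*

1. *Invariance. Replacing $q_i$ by $q_i*\tau_i$, with $\tau_i\in W$, replaces $\gamma$ in law by $\tau_2^{-1}\circ\gamma\circ\tau_1$. Exchanging the curves replaces $\gamma$ by $\gamma^{-1}$.*
2. *Landmarks. Fix a nonempty chain of landmarks. Condition on its union with the knots being a chain, and interpolate through that union. The pieces of $\gamma$ between consecutive landmarks (and endpoints, if the curves are open) are then independent. Each has the law $P_\beta$ of the corresponding pair of open arcs.*
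3. *Centring. If $D=[0,1]$, $g_1=H\in W$ and $g_2=\mathrm{id}$, then $H(t)$ is a median of $\gamma(t)$ for every $t$.*

**Remark 1.** Part (3) provides a prior centred at any chosen warp map. Bharath and Kurtek associate subset invariance with discontinuous warp maps. They ask for independence across every fixed interval. Part (2) gives independence once a landmark has been imposed, which is what constrained alignment uses, and this is compatible with continuity.

We next show that there is little freedom in the construction. A *matching rule* assigns a law on chains in $[0,L_1]\times[0,L_2]$ to each pair of open polygons, taken in arc-length parametrization and up to translation. We require that the empty chain have positive probability, denoted $1/Z$, and that any fixed horizontal or vertical line almost surely contain no knot. Consider two conditions.

**(D) Deletion.** Given that a proper subarc of one curve carries no knot, the chain has the law assigned to the pair obtained by cutting out that subarc and joining the loose ends by translation.

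**(L) Landmark.** Given that the chain remains a chain when an interior point $(s,t)$ is added, its parts below and above $(s,t)$ are independent. They have the laws assigned to the initial arcs and to the final arcs.

**Theorem 1.** *A matching rule satisfies (D) and (L) if and only if it is the Poisson chain with intensity $\Phi(T_1(s),T_2(t))\,ds\,dt$, where $T_i$ are the unit tangents and $\Phi\ge0$ is a function of two unit vectors. Among these rules, (2) is the only one for which $\log Z=\beta S+o(\sqrt{L_1L_2})$ for pairs of long line segments.*

### 3.2 Relation to the elastic energy

By Proposition 1 we may use constant speed. Replacing $\beta$ by $\beta\sqrt{L_1L_2}$, we may also assume unit lengths.

An *alignment* $\Gamma$ is a path $u\mapsto(x(u),y(u))$ with nondecreasing Lipschitz coordinates. It runs from $(0,0)$ to $(1,1)$ in the open case, and once around each circle in the closed case. Identified with their images, alignments form a compact space $\mathcal A$ under the Hausdorff distance. Put

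$$J(\Gamma)=\int w(x,y)\sqrt{\dot x\dot y}\,du. \tag{4}$$

On the graph of a warp map along which the tangents make no obtuse angle, $J=\langle q_1,q_2*\gamma\rangle$. Mismatched arcs can be skipped, and so $\sup J=S$ in general. Thus $S-J(\Gamma)$ is half the excess elastic energy of $\Gamma$. We call $\Gamma$ *optimal* if $J(\Gamma)=S$.

**Theorem 2.** *For any two absolutely continuous curves, both open or both closed:*

1. $\beta^{-1}\log Z_\beta\to S$ *as* $\beta\to\infty$.
2. *For every $\Gamma\in\mathcal A$,*
$$\lim_{\delta\downarrow0}\ \limsup_{\beta\to\infty}\ \beta^{-1}\log P_\beta(\text{all knots lie within }\delta\text{ of }\Gamma)=J(\Gamma)-S,$$
*and the same holds with $\liminf$.*
3. *$J$ is upper semicontinuous, and for nonempty closed $F\subset\mathcal A$,*
$$\limsup_{\beta\to\infty}\beta^{-1}\log P_\beta(\operatorname{graph}\gamma\in F)\le\max_FJ-S .$$
*In particular, the graph lies in any given neighbourhood of the set of optimal alignments, except with exponentially small probability.*

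The exponent in part (2) is exactly that of the Gaussian likelihood, with no penalty from a prior. In this sense $P_\beta$ plays the role of a posterior under a flat prior on $W$.

Part (1) turns the nonconvex problem (1) into a linear one. For open curves, let $Z(s,t)$ be the normalizing constant of the initial arcs. Conditioning on the last knot gives

$$Z(s,t)=1+\frac{\beta^2}{4}\int_0^s\!\!\int_0^t w^2Z. \tag{5}$$

When $d=1$, we have $w^2=(\dot g_1)_+(\dot g_2)_++(\dot g_1)_-(\dot g_2)_-$. Then (5) is the equation of the signature kernel $K_{\rm sig}$ (Salvi et al., 2021), which gives the following.

**Corollary 1.** *For real-valued functions on $[0,1]$, let $\tilde g_i$ be the planar path whose coordinates are the cumulative upward and downward variations of $g_i$. Then*
$$S=\lim_{\beta\to\infty}\beta^{-1}\log K_{\rm sig}(\beta\tilde g_1/2,\ \beta\tilde g_2/2).$$

SRVFs and signature kernels are usually treated as competing methods; see Cruz Mendez and Soto (2026) for a recent comparison.

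## 4 Exact sampling

Let the curves be polygons of unit length with $m_1$ and $m_2$ segments, of lengths $a_i$ and $b_j$. Let $w_{ij}$ be the value of $w$ on the pair of segments $(i,j)$. Put $N=m_1+m_2$ and $K=\lceil3\beta\rceil$.

A *state* $(i,j,r,c)$, with $1\le r,c\le K$, records that the current knot is the $r$th on segment $i$ of the first curve and the $c$th on segment $j$ of the second. Its weight is $\beta^2w_{ij}^2a_ib_j/(4rc)$. Its successors are those of

$$(i,j,r+1,c+1),\quad(i,j',r+1,1),\quad(i',j,1,c+1),\quad(i',j',1,1),\qquad i'>i,\ j'>j,$$

that are states. A *route* is a sequence of successive states starting at some $(i,j,1,1)$. Its weight is the product of their weights, and the empty route has weight one.

For closed curves, a nonempty route also specifies the segment $j_0$ on which it starts and the number $c_0$ of knots it places there before leaving or stopping. It runs over segments $j_0,\dots,j_0+m_2$. The last of these is a copy of $j_0$ on which the counter starts at $c_0+1$.

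**Algorithm 1. Exact sampling from $P_\beta$.**

1. Compute the total weight $Z'$ of all routes by backward recursion.
2. With probability $Z'/(Z'+2^{-K})$, draw a route in proportion to its weight. Place the prescribed number of independent uniform points on each segment, pair them as the route prescribes, and stop.
3. Otherwise draw $k>K$ with probability $2^{K-k}$, and a uniform $k$-point chain. If some segment carries more than $K$ knots, accept it with probability $2^kv_k(\beta/2)^{2k}\prod w^2$. Here the product is over the knots, $v_k=1/k!^2$ for open curves, and $v_k=k/k!^2$ for closed curves. If the chain is not accepted, return to step 2.

A draw is rough on small scales, so its own energy need not be close to optimal. To obtain the *rounded alignment* $\tilde\Gamma$, divide each segment into as many equal pieces as it carries knots. Match the two pieces belonging to each knot linearly, and cross segments without knots by horizontal or vertical moves.

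**Theorem 3.** *Let $\beta\ge1$.*

1. *Algorithm 1 returns an exact draw from $P_\beta$. Given $a_i,b_j,w_{ij}$, it uses an expected $O(m_1m_2\beta^2)$ arithmetic operations, comparisons and uniform random numbers for open curves, and $O(m_1m_2^2\beta^3)$ for closed curves.*
2. *For every $\varepsilon\in(0,1]$,*
$$|\log Z_\beta-\beta S|\le\varepsilon\beta S+2N\log(1+1/\varepsilon),\qquad P_\beta\big(J(\tilde\Gamma)\le S-3\varepsilon\big)\le(1+1/\varepsilon)^{4N}e^{-\beta\varepsilon}.$$

Thus one draw with $\beta$ of order $N\varepsilon^{-1}\log(1+1/\varepsilon)$ gives a nearly globally optimal alignment with high probability. No cooling schedule or approximate seed search is involved. For fixed $\beta$, the law of the chain is continuous in total variation as a function of $q_1,q_2\in\mathbb L^2$, so other curves can be handled by polygonal approximation.

## 5 Quantification of uncertainty

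### 5.1 Gaussian fluctuations

Let $q_1,q_2$ be $C^1$. Suppose that the optimal alignment is unique and is the graph of a $C^1$ diffeomorphism $\gamma^*$ with $q_1\cdot(q_2\circ\gamma^*)>0$. Define

$$\psi(s)=\frac1S\int_0^sq_1\cdot(q_2*\gamma^*),\qquad p_1=\frac{q_1*\psi^{-1}}{\sqrt S},\qquad p_2=\frac{q_2*(\gamma^*\circ\psi^{-1})}{\sqrt S}. \tag{6}$$

In these coordinates the optimum is the identity. Let $\mathcal H=H^1_0[0,1]$ for open curves and $\mathcal H=H^1(\mathbb S)$ for closed curves. Minus the second variation of $J/S$ is

$$Q(h)=\int\Big(\tfrac14\dot h^2+\kappa h^2\Big),\qquad\kappa=\dot p_1\cdot\dot p_2,\qquad h\in\mathcal H. \tag{7}$$

If $Q$ is positive definite, let $G$ be the Green's function of $-\frac14\partial^2+\kappa$, with Dirichlet or periodic boundary conditions. Let $X$ be the centred Gaussian process with covariance $G$. On the circle, differences of warp maps are taken modulo one.

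**Theorem 4.** *If $Q$ is positive definite, then under $P_\beta$, as $\beta\to\infty$,*
$$\sqrt{\beta S}\,\big(\psi\circ(\gamma^*)^{-1}\circ\gamma\circ\psi^{-1}-\mathrm{id}\big)\Rightarrow X\quad\text{in }C(D).$$

**Remark 2.** For two copies of a curve of unit length, $\kappa$ is the squared curvature. For an open circular arc of curvature $c$, the variance of $X(1/2)$ is $\tanh(c)/c$. The alignment therefore becomes more certain as the curve bends more.

### 5.2 Frequentist coverage

Suppose that both SRVFs are observed with noise:

$$dY_i=q_i\,dt+n^{-1/2}dB_i,\quad i=1,2,\qquad q_1=q_2*\gamma_0. \tag{8}$$

The $B_i$ are independent standard Brownian motions in $\mathbb R^d$, and both $q_2$ and $\gamma_0$ are unknown. Assume that $q_2$ is $C^3$ and nowhere zero, and that $\gamma_0$ is a $C^4$ diffeomorphism.

Let $L$ be the length of $g_2$, let $A$ be its normalized arc length, and let $T$ be its unit tangent as a function of $A$. In the closed case, assume that $T$ has no period smaller than one, as holds for simple closed curves.

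Let $\hat q_i$ be $C^1$ estimates. Put $\eta_i=\hat q_i-q_i$, $e_0=\max_i\|\eta_i\|_\infty$ and $e_1=\max_i\|\eta_i\|_{C^1}$. We require

$$e_1\overset P\to0,\qquad\sqrt n\,e_0e_1\overset P\to0,\qquad\Big(\sqrt n\int_0^\cdot\eta_i\Big)_{i=1,2}\Rightarrow(B_1,B_2)\ \text{ uniformly}. \tag{9}$$

Projection onto cubic splines on $\lceil n^{1/5}\rceil$ equal intervals satisfies (9), as verified in the proof.

The difference of two observations has noise variance $2/n$, so the natural precision is $\beta=n/2$. Let $\Pi_n$ be the law of $\gamma$ under $P_{n/2}$, built from $\hat q_1$ and $\hat q_2$. With $X$ as above for $\kappa=|\dot T|^2$, put

$$\mathbb G(t)=\sqrt{2/L}\;\frac{X(A(\gamma_0(t)))}{\dot A(\gamma_0(t))}.$$

**Theorem 5.** *Assume (8) and (9), for open or closed curves. With probability tending to one, the optimal alignment of $\hat q_1$ and $\hat q_2$ is unique and is the graph of a diffeomorphism $\hat\gamma$. Moreover:*

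1. $\sqrt n(\hat\gamma-\gamma_0)\Rightarrow\mathbb G$ *in* $C(D)$.
2. *The law of $\sqrt n(\gamma-\hat\gamma)$ under $\Pi_n$ converges weakly to that of $\mathbb G$, in probability.*
3. *If $0<\alpha<1$ and $r_n$ is the $(1-\alpha)$-quantile of $\|\gamma-\hat\gamma\|_\infty$ under $\Pi_n$, then*
$$P\big(\|\gamma_0-\hat\gamma\|_\infty\le r_n\big)\to1-\alpha .$$

This is a Bernstein–von Mises theorem in the weak form used by Castillo and Nickl (2014).

**Remark 3.** The limit has the efficient covariance. Take $q_1=q_2=T$ and $L=1$. Perturbing the shape by $f$ and the warp map by $h$ changes the two means by $f+\dot Th+T\dot h/2$ and $f$. Minimizing the sum of their squared norms over $f$ leaves the information $Q(h)/2$, whose inverse is $2G$.

## 6 Discussion

Theorem 2 needs no smoothness, and Theorems 1–3 include real-valued functions. Theorems 4 and 5 need nonvanishing velocity, so they do not cover real-valued functions with local extrema. Theorem 5 also assumes a common shape and noise on the SRVF scale. We make no claim about coverage when the shapes differ.

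The proof of Theorem 2 applies to every continuous $\Phi$ in Theorem 1, with $\sqrt\Phi$ in place of $w$. Each such rule is therefore associated with a matching functional of the kind studied by Trouvé and Younes (2000).

Rotations can be given a Haar prior. Inequality (S3) below is uniform in the rotation $O$, so $\beta^{-1}\log\int Z_\beta(q_1,Oq_2)\,dO$ converges to $\max_OS(q_1,Oq_2)$. Exact sampling of the rotation, and joint alignment of many curves, are not addressed here.

## Supplementary Material: Proofs of all results

### Proof of Proposition 1

The map $(s,t)\mapsto(\tau_1(s),\tau_2(t))$ carries the intensity of the warped curves to $\mu_\beta$, and it preserves chains and arc length. Exchanging the curves transposes $\mu_\beta$. This proves (1).

Up to a null set, the knots are compatible with the landmarks exactly when they form a union of chains in the rectangles between consecutive landmarks. On this event $M_\mu$ is the product of the corresponding measures for the rectangles. This proves (2).

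In (3), part (1) shows that $\chi=\gamma\circ H^{-1}$ has the same law as $\chi^{-1}$. Since $\chi(x)>x$ exactly when $\chi^{-1}(x)<x$, the point $x$ is a median of $\chi(x)$. ∎

### Proof of Theorem 1

Poisson chains satisfy (D) by restriction of the intensity, and (L) by the argument above.

Conversely, let $M$ be the assigned law divided by the probability of the empty chain. Comparing masses at the empty chain gives two facts. By (D), the restriction of $M$ to chains avoiding a subarc is the measure $M$ of the shortened pair. By (L), its restriction to chains compatible with $(s,t)$ is the product of the measures of the two pairs of arcs.

For two segments with directions $u,v$ and lengths $a,b$, let $m(a,b)$ be the mass of one-point chains. By deletion of end arcs, the mass of one-point chains in a subrectangle $I\times I'$ is $m(|I|,|I'|)$. Hence $m$ is nonnegative and additive in each variable, so $m(a,b)=\Phi(u,v)ab$.

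For a general pair, take intervals $I_1<\dots<I_k$ and $I'_1<\dots<I'_k$, each inside one segment. Delete their complements and apply (L) at the junctions. The chains consisting of one knot in each $I_l\times I'_l$ then have mass
$$\prod_l\Phi\big(T_1|_{I_l},T_2|_{I'_l}\big)|I_l||I'_l|.$$
These events form a $\pi$-system that generates the Borel sets of $k$-point chains off the grid lines, and countably many of them cover that space. So $M=M_\mu$ for the stated intensity.

For two segments, $Z=I_0(2\sqrt{\Phi L_1L_2})$, where $I_0(z)=\sum_k(z/2)^{2k}/k!^2$, while $S=(u\cdot v)_+\sqrt{L_1L_2}$. Since $\log I_0(z)\sim z$, the last assertion follows. ∎

### Proof of Theorem 2

A *weight* is a bounded Borel function $w\ge0$ on $D\times D$. Define $J_w$, $S(w)=\sup J_w$ and $Z_\beta(w)$ by (4) and (2), and write $M$ for $M_{\mu_\beta}$. Along any alignment, Cauchy–Schwarz gives

$$\int|e(x)f(y)|\sqrt{\dot x\dot y}\,du\le\|e\|_2\|f\|_2. \tag{S1}$$

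A *step weight* is constant on the open cells of a grid. We use the notation of Section 4 for such grids.

**Lemma 1.** *For a step weight, $\varepsilon\in(0,1]$ and $z\ge0$,*
$$M\{J_w(\tilde\Gamma)\le z\}\le(1+1/\varepsilon)^{2N}e^{(1+\varepsilon)\beta z},\qquad Z_\beta(w)\ge(1+1/\varepsilon)^{-2N}e^{(1-\varepsilon)\beta S(w)}.$$

*Proof.* For a $k$-point chain, let $r_i$ and $c_j$ count the knots in column $i$ and row $j$. Sort the two sets of coordinates in $[0,1)$. They are paired in order in the open case, and by one of $k$ cyclic shifts in the closed case. Call the counts and the shift the *type* of the chain.

Chains of one type visit the same cells $(i_l,j_l)$, and their total mass is

$$\Big(\frac\beta2\Big)^{2k}\prod_lw_{i_lj_l}^2\prod_i\frac{a_i^{r_i}}{r_i!}\prod_j\frac{b_j^{c_j}}{c_j!}. \tag{S2}$$

Their common rounded alignment has value
$$J=\sum_lw_{i_lj_l}\Big(\frac{a_{i_l}b_{j_l}}{r_{i_l}c_{j_l}}\Big)^{1/2}.$$
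Put $\theta=1/(1+\varepsilon)$. By $r!\ge(r/e)^r$, the arithmetic–geometric mean inequality and $(ex/j)^j\le e^x$, the mass (S2) is at most
$$\Big(\frac{e\beta J}{2k}\Big)^{2k}\le\theta^{2k}e^{\beta J/\theta}.$$
The final bound also holds for $k=0$. With $|r|=\sum_i r_i$ and $|c|=\sum_j c_j$, the sum of $\theta^{2k}$ over all types is at most
$$\sum_{r,c}(1+|c|)\theta^{|r|+|c|}\le(1+m_2)(1-\theta)^{-N-1}\le(1-\theta)^{-2N}.$$
This proves the first bound.

For the second, cut an alignment at the grid lines into at most $N$ pieces, with increments $(x_l,y_l)$ and weights $w_l$. By (S1), $J_w\le\sum w_l\sqrt{x_ly_l}$. Chains in the rectangles spanned by the pieces concatenate to a chain, so
$$Z_\beta(w)\ge\prod_lI_0(\beta w_l\sqrt{x_ly_l}).$$
Finally,
$$I_0(z)=\frac1\pi\int_0^\pi e^{z\cos t}dt\ge\frac{\sqrt{2\varepsilon}}{\pi}e^{(1-\varepsilon)z}\ge(1+1/\varepsilon)^{-2}e^{(1-\varepsilon)z}.\qquad∎$$

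Call $w$ *admissible* if, for each $\rho\in(0,1)$, there is a step weight $\tilde w$ with $|w-\tilde w|\le f_1(s)+f_2(t)$ and $\|f_i\|_2\le\rho$. The weight (2) is admissible, by approximating the unit tangents in $\mathbb L^2$. So are continuous weights, and products of admissible weights with indicators of unions of grid cells. By (S1), $|J_w-J_{\tilde w}|\le2\rho$.

**Lemma 2.** *For admissible $w$, $\beta^{-1}\log Z_\beta(w)\to S(w)$.*

*Proof.* For step weights this follows from Lemma 1.

Subsets of chains are chains, so expanding $(\mu+\nu)^{\otimes k}$ gives $Z(\mu+\nu)\le Z(\mu)Z(\nu)$. For a product measure $\nu$ of mass $|\nu|$,
$$Z(\nu)\le\sum_k(k+1)|\nu|^k/k!^2\le e^{4\sqrt{|\nu|}}.$$
Since $w^2\le(1+\rho)\tilde w^2+(4/\rho)(f_1^2+f_2^2)$, it follows that

$$\log Z_\beta(w)\le\log Z_{\beta\sqrt{1+\rho}}(\tilde w)+8\beta\sqrt\rho. \tag{S3}$$

The same holds with $w$ and $\tilde w$ exchanged. Let $\beta\to\infty$ and then $\rho\to0$. ∎

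Let $\Gamma^\delta$ be the set of points within distance $\delta$ of $\Gamma$ in the maximum metric.

**Lemma 3.** *For admissible $w$, $S(w\mathbb 1_{\Gamma^\delta})\to J_w(\Gamma)$ as $\delta\downarrow0$.*

*Proof.* The lower bound is clear. For the upper bound we may, by approximation, take $w$ to be a step weight.

Cut $\Gamma$ into finitely many pieces, each within a closed cell. Make them so fine that $\sum w_l\sqrt{x_ly_l}\le J_w(\Gamma)+\varepsilon$. This is possible because difference quotients converge to $\dot x$ and $\dot y$ in $\mathbb L^1$.

The set $\Gamma^\delta$ is covered by the interiors of the rectangles spanned by the pieces and a fixed number of horizontal and vertical strips of width $2\delta$. By (S1), any alignment collects at most $w_l\sqrt{x_ly_l}$ in a rectangle and at most $\|w\|_\infty\sqrt{2\delta}$ in a strip. Let $\delta\to0$ and then $\varepsilon\to0$. ∎

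We now check the known identity $S(w)=S$ for the weight (2); compare Bruveris (2016). Clearly $S\le S(w)$. Both sides are continuous in $q_1,q_2\in\mathbb L^2$ by (S1), so take step functions.

In each cell, replace the alignment by a straight segment if $q_1\cdot q_2>0$, and by a horizontal and a vertical segment otherwise. This does not decrease $J$, and it removes all negative contributions to the inner product. Slightly tilting the horizontal and vertical segments gives warp maps whose inner products approach this value. So $S(w)=S$, and Lemma 2 gives part (1).

The mass of chains inside $\Gamma^\delta$ is $Z_\beta(w\mathbb 1_{\Gamma^\delta})$. Insert unions of grid cells between $\Gamma^{\delta/2}$ and $\Gamma^\delta$, and between $\Gamma^\delta$ and $\Gamma^{2\delta}$. By Lemma 2, all limit points of $\beta^{-1}\log Z_\beta(w\mathbb 1_{\Gamma^\delta})$ lie between $J_w(\Gamma)$ and $S(w\mathbb 1_{\Gamma^{2\delta}})$. Lemma 3 now gives part (2).

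Lemma 3 also gives upper semicontinuity, since $J_w(\Gamma')\le S(w\mathbb 1_{\Gamma^\delta})$ whenever $\Gamma'\subset\Gamma^\delta$. Covering a closed set $F$ by finitely many small balls, we obtain for every admissible $w$

$$\limsup_{\beta\to\infty}\beta^{-1}\log M\{\text{chains lying on some member of }F\}\le\max_FJ_w. \tag{S4}$$

This proves part (3). ∎

### Proof of Theorem 3

Part (2) follows from Lemma 1, taking $z=S$ and $z=S-3\varepsilon$, and using $S\le1$.

For part (1), routes correspond bijectively to types with all counts at most $K$, and the weight of a route is (S2). In the closed case, the knots on the copy of $j_0$ are those that precede the first knot on that segment. Continuing the counter therefore produces the correct factorial. Given the type, the coordinates on each segment are uniform order statistics.

The volume of $k$-point chains is $v_k$. For $k>K$,
$$2^kv_k(\beta/2)^{2k}\le k2^k(e/6)^{2k}\le1,$$
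so step 3 is well defined. In one trial, steps 2 and 3 output a chain with subprobability law $M/(Z'+2^{-K})$. The final output thus has law $P_\beta$. Since $Z'\ge1$, the expected number of trials is at most two.

For open curves there are $m_1m_2K^2$ states, forming an acyclic graph. The total weight of continuations from a state is one plus the sum, over its successors, of their weight times their total continuation weight. The three families of successors that change segment give sums depending only on $(i,j,r)$, $(i,j,c)$ and $(i,j)$, respectively. These are maintained as cumulative sums, so the cost per state is constant.

The same tables allow a $k$-knot route to be drawn in $O(N+k)$ operations. Placing and sorting the points, and the expected cost of step 3, are within the stated bound. For closed curves, repeat the recursion for the $m_2K$ choices of $(j_0,c_0)$. ∎

### Proof of Theorem 4

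Call a $C^1$ diffeomorphism $\gamma$ *stationary* for $q_1,q_2\in C^1$ if $f=q_2*\gamma$ satisfies $q_1\cdot f>0$ and

$$\langle f,\ \dot q_1\varphi+q_1\dot\varphi/2\rangle=0\quad\text{for all }\varphi\in\mathcal H. \tag{S5}$$

Differentiating $\langle q_1*(\mathrm{id}+\varepsilon\varphi),f\rangle$ at $\varepsilon=0$, for smooth $\varphi$, shows that $\gamma^*$ is stationary.

Equation (S5) says that $q_1\cdot f$ is $C^1$ with derivative $2\dot q_1\cdot f$. Since $q_1\cdot(q_2\circ\gamma)$ is positive and $C^1$, the map $\gamma$ is $C^2$, and $\dot q_1\cdot f=q_1\cdot\dot f$. This identity is preserved when $q_1$ and $f$ are warped by the same $C^2$ diffeomorphism.

So for any stationary $\gamma$, definition (6), with $\gamma$ and $\langle q_1,f\rangle$ in place of $\gamma^*$ and $S$, gives $C^1$ functions satisfying

$$p_1\cdot p_2=1,\qquad\dot p_1\cdot p_2=p_1\cdot\dot p_2=0. \tag{S6}$$

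By Proposition 1, Theorem 4 is the case of a constant sequence in the following lemma, with precision $\beta S$. The general case is needed for Theorem 5.

**Lemma 4.** *Let $(p_{1n},p_{2n})$ satisfy (S6) and converge in $C^1$ to $(p_1,p_2)$. Put $w_n(x,y)=(p_{1n}(x)\cdot p_{2n}(y))_+$, and let $w$ be the limit. Suppose that the diagonal is the only maximizer of $J_w$ and that $Q$ is positive definite. Then the diagonal is the only maximizer of $J_{w_n}$ for large $n$.*

*If $\beta_n\to\infty$ and $\gamma$ is any warp map through the Poisson chain with intensity $(\beta_nw_n/2)^2$, then $\sqrt{\beta_n}(\gamma-\mathrm{id})\Rightarrow X$.*

*Proof. Step 1: expansion and uniqueness.* By (S6),

$$p_{1n}(x)\cdot p_{2n}(y)=1-\int_x^y\!\!\int_x^r\dot p_{1n}(z)\cdot\dot p_{2n}(r)\,dz\,dr=1-\tfrac12\big(\kappa(x)+o(1)\big)(y-x)^2, \tag{S7}$$

uniformly as $n\to\infty$ and $y-x\to0$. The form $Q$ is coercive on $\mathcal H$, because it is positive definite and $H^1$ embeds compactly in $\mathbb L^2$.

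For small $\delta$, let $F_\delta$ be the compact set of alignments containing a point with $|y-x|\ge\delta$, measured in $D$. Then $\max_{F_\delta}J_w<1$. Since $w_n\to w$ uniformly, maximizers of $J_{w_n}$ eventually lie outside $F_\delta$.

Parametrize such a maximizer by $(x+y)/2$ and put $z=y-x\in\mathcal H$. Then $\sqrt{\dot x\dot y}\le1-\dot z^2/8$, and (S7) gives
$$J_{w_n}\le1-\tfrac12Q(z)+\varepsilon\|z\|_{H^1}^2 .$$
Here $\varepsilon$ is arbitrarily small for small $\delta$ and large $n$. Hence $z=0$.

*Step 2: localization.* Eventually $(w-\varepsilon)_+\le w_n\le w+\varepsilon$. Lemma 2 therefore gives $\beta_n^{-1}\log Z_{c\beta_n}(w_n)\to c$ for every $c>0$. If $k$ is the number of knots, then $Ec^{2k}=Z_{c\beta_n}/Z_{\beta_n}$. Chernoff's inequality yields $k/\beta_n\to1/2$ in probability.

Let $E_\delta$ be the event that the linear interpolant of the knots lies outside $F_\delta$. By the same comparison of weights and (S4), $P(E_\delta)\to1$. It therefore suffices to work conditionally on $E_\delta$ and on the number of knots, along an arbitrary sequence $k\sim\beta_n/2$.

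*Step 3: representation.* In the open case, $k$ knots are pairs $(U_l,V_l)$ of uniform order statistics, reweighted by $\Lambda_k=\mathbb 1_{E_\delta}\prod_lw_n^2$, where $w_n$ is evaluated at the knots. Put $x_0=\zeta=0$ in this case.

In the closed case, condition on $k+1$ knots and select one at random. Write it as $(x_0,x_0+\zeta/\sqrt k)$. The others are $(x_0+U_l,\ x_0+\zeta/\sqrt k+V_l)$. The reference measure is $dx_0\,d\zeta$ times the law of the order statistics, and $|\zeta|\le\delta\sqrt k$ on $E_\delta$. The selected knot contributes a bounded factor tending to one for fixed $\zeta$, which we omit.

In both cases put $\xi_k(u)=\zeta+\sqrt k\,(V_{\lceil ku\rceil}-U_{\lceil ku\rceil})$. We use the strong approximation of the uniform quantile process (Csörgő and Horváth, 1993, Chapter 3, Theorem 2.1). It couples $\sqrt k(U_{\lceil ku\rceil}-u)$ with a Brownian bridge so that the uniform error exceeds $(C\log k+t)/\sqrt k$ with probability at most $Ce^{-ct}$, for all $t>0$.

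Applied to both samples, it gives $\xi=\zeta+\sqrt2B$, with $B$ a Brownian bridge, such that $\Delta=\|\xi_k-\xi\|_\infty$ satisfies

$$P(\sqrt k\,\Delta>C\log k+t)\le Ce^{-ct}. \tag{S8}$$

*Step 4: uniform integrability.* Below, $\kappa$ stands for $\kappa(x_0+\cdot)$. Choose $p\in(1,2)$ and $\varepsilon>0$ so that $\int\frac14\dot h^2+p(\kappa-2\varepsilon)h^2$ is still coercive on $\mathcal H$. Gaussian integration gives

$$E\exp\Big(-p\int(\kappa-2\varepsilon)\xi^2\Big)\le Ce^{-c\zeta^2}, \tag{S9}$$

uniformly in $x_0$. Indeed, the expectation is a Fredholm determinant to the power $-1/2$, times the exponential of minus the minimum of this form over $\zeta+H_0^1$. Coercivity bounds the first factor and makes the minimum at least $c\zeta^2$.

Fix $p'\in(1,p)$, and let
$$\Omega_k=\Big\{\Delta\le\sqrt{\delta k},\ \ \sup_u|U_{\lceil ku\rceil}-u|\le\sqrt\delta\Big\}.$$
By (S8) and the Dvoretzky–Kiefer–Wolfowitz inequality, $P(\Omega_k^c)\le Ce^{-c\delta k}$ for large $k$. By (S7), $\Lambda_k\le e^{C\delta^2k}$. These constants do not depend on $\delta$. So for small $\delta$, $E(\Lambda_k^{p'};\Omega_k^c)$ is exponentially small in $k$.

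On $\Omega_k\cap E_\delta$, (S7) gives $-\log\Lambda_k=\int(\kappa+r)\xi_k^2$, where $\|r\|_\infty\le\varepsilon$ for small $\delta$ and large $n$. Consequently
$$\Lambda_k\le\exp\Big(-\int(\kappa-2\varepsilon)\xi^2+C_\varepsilon\Delta^2\Big).$$
Put $t=(\sqrt k\Delta-C\log k)_+$. On $\Omega_k$ we have $t\le\sqrt\delta\,k$, so $\Delta^2\le2\sqrt\delta\,t+o(1)$. By (S8), $E(e^{C'\Delta^2};\Omega_k)$ is bounded for any prescribed $C'$, once $\delta$ is small enough.

Fix such a $\delta$. Hölder's inequality and (S9) now give, with new constants,

$$E\Lambda_k^{p'}\le Ce^{-c\zeta^2}+Ce^{-ck}. \tag{S10}$$

*Step 5: the limit.* Fix $(x_0,\zeta)$. Under the reference measure, $\Lambda_k-\exp(-\int\kappa\xi^2)\to0$ in probability. The largest spacing is $O_P(\log k/k)$. Hence, for every interpolating warp map, $\sqrt k(\gamma-\mathrm{id})(x_0+\cdot)-\xi\to0$ uniformly in probability.

Bound (S10) permits passage to the limit in weighted expectations. In the closed case it also permits integration over $x_0$ and $|\zeta|\le\delta\sqrt k$.

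The limit law is that of $\xi$ tilted by $\exp(-\int\kappa\xi^2)$, with $\zeta$ integrated against Lebesgue measure in the closed case. After undoing the shift by $x_0$, this is the centred Gaussian law with Cameron–Martin form $2Q$, whatever $x_0$ is. Its covariance is $G/2$. Multiplying by $\sqrt{\beta_n/k}\to\sqrt2$ finishes the proof. ∎

### Proof of Theorem 5

*Step 1: reduction.* Warp $\hat q_2$ by $A^{-1}$ and $\hat q_1$ by $(A\circ\gamma_0)^{-1}$, and divide both by $\sqrt L$. Conditions (9) are preserved with $nL$ in place of $n$. For the third condition, use integration by parts and the invariance of white noise under isometries.

The precision becomes $nL/2$. By Proposition 1 and the delta method, it suffices to treat $L=1$, $q_1=q_2=T$ and $\gamma_0=\mathrm{id}$, where $\mathbb G=\sqrt2X$.

Write $\mathcal Bh=\dot Th+T\dot h/2$. Since $T\cdot\dot T=0$, the bilinear form of $Q$ is $Q(h,\varphi)=\langle\mathcal Bh,\mathcal B\varphi\rangle$. It is positive definite; in the closed case this uses that $T$ is not constant.

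For the pair $(T,T)$ we have $J\le\int\sqrt{\dot x\dot y}\le1$. Equality forces $y-x$ to be a constant $c$ with $T(\cdot+c)=T$. So the diagonal is the only optimal alignment.

*Step 2: a stationary warp map.* We have $\langle\hat q_1,\dot{\hat q}_1\varphi+\hat q_1\dot\varphi/2\rangle=0$ for $\varphi\in\mathcal H$. Equation (S5) for $\mathrm{id}+h$ is therefore
$$\big\langle\hat q_2*(\mathrm{id}+h)-\hat q_1,\ \ \mathcal B\varphi+\dot\eta_1\varphi+\eta_1\dot\varphi/2\big\rangle=0 .$$
Put $\eta=\eta_2-\eta_1$. On a small ball $\|h\|_{C^1}\le r$ in $C^1\cap\mathcal H$, Taylor's formula gives
$$\hat q_2*(\mathrm{id}+h)-\hat q_1=\mathcal Bh+\eta+R(h).$$
Here $R(0)=0$, and $R:C^1\to C^0$ has Lipschitz constant $O(r+e_1)$. The equation becomes

$$Q(h,\varphi)=-\langle\eta,\mathcal B\varphi\rangle+\int\big(f_h\varphi+\tilde f_h\dot\varphi\big). \tag{S11}$$

The functions $f_h$ and $\tilde f_h$ are $O((r+e_0)(r+e_1))$ in $C^0$, with Lipschitz constants $O(r+e_1)$ in $h$.

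The solution operator of $Q(h,\varphi)=\int(f\varphi+\tilde f\dot\varphi)$ is bounded from $C^0\times C^0$ to $C^1$. Indeed, coercivity bounds $h$ in $H^1$, and $\dot h/4-\tilde f$ has derivative $\kappa h-f$.

Take $r=Ce_0$, with $C$ a sufficiently large constant. For small $e_1$, (S11) is then a fixed point equation for a contraction of the ball. Its solution gives a stationary $\hat\gamma=\mathrm{id}+h$ with

$$h(t)=-\langle\eta,\mathcal BG(t,\cdot)\rangle+O(e_0e_1),\quad\text{uniformly in }t. \tag{S12}$$

*Step 3: the law of the draws.* Consider any deterministic sequence of estimates with $e_1\to0$. Then $\hat\gamma\to\mathrm{id}$ in $C^1$.

The function $\hat q_1\cdot(\hat q_2*\hat\gamma)$ tends to one uniformly. By stationarity its derivative is $2\dot{\hat q}_1\cdot(\hat q_2*\hat\gamma)$, which tends uniformly to $2\dot T\cdot T=0$. Direct differentiation shows that $\hat q_1\cdot(\hat q_2\circ\hat\gamma)\to1$ in $C^1$ as well.

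Hence both $\hat\gamma$ and the corresponding map $\psi$ in (6) tend to the identity in $C^2$. The corresponding $p_{1n}$ and $p_{2n}$ tend to $T$ in $C^1$.

Lemma 4 applies with $\beta_n\sim n/2$. It shows that $\hat\gamma$ is eventually the unique optimum, and that $\sqrt n(\gamma-\hat\gamma)\Rightarrow\sqrt2X$. This holds along every such sequence, and $e_1\to0$ in probability. The uniqueness assertion and part (2) follow.

*Step 4: the law of the estimate.* The functions $\mathcal BG(t,\cdot)$ are uniformly bounded and have uniformly bounded variation. By integration by parts, the leading term of (S12) is a continuous linear function of $\int_0^\cdot\eta$, for the uniform norms. By (9),
$$\sqrt n\,h\Rightarrow-\int\mathcal BG(t,\cdot)\cdot d(B_2-B_1).$$
This process is centred Gaussian with covariance $2Q(G(t,\cdot),G(t',\cdot))=2G(t,t')$. Part (1) follows.

The supremum norm of a nonzero continuous centred Gaussian process on a compact set has a continuous distribution function that is strictly increasing on $(0,\infty)$ (see Tsirelson, 1975). By part (2), $\sqrt n\,r_n$ converges in probability to the $(1-\alpha)$-quantile of $\|\mathbb G\|_\infty$. Part (3) now follows from part (1).

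*Step 5: spline estimates satisfy (9).* Project the data in (8) onto cubic splines on $m=\lceil n^{1/5}\rceil$ equal intervals, periodic in the closed case. The Gram matrix of the B-splines, multiplied by $m$, is (cyclically) banded and uniformly well conditioned. Its inverse therefore has exponentially decaying entries, and the projection is uniformly bounded on $C^0$.

The bias is then $O(m^{-3})$ in $C^0$ and $O(m^{-2})$ in $C^1$. The B-spline coefficients of the noise are Gaussian with variance $O(m/n)$. Thus
$$e_0=O_P(n^{-2/5}\sqrt{\log n}),\qquad e_1=O_P(n^{-1/5}\sqrt{\log n}),$$
which gives the first two conditions.

For the third, the bias is $o(n^{-1/2})$. Each coordinate of the integrated noise, multiplied by $\sqrt n$, is Gaussian with increment variance at most $|t-t'|$, so it is tight. Its covariance tends to that of Brownian motion, because the projections converge strongly to the identity. ∎
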